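\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
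\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qlb}{\overline{\Q_\ell}}
\newcommand{\Qlbp}{\overline{\Q_{\ell'}}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Crystalline companions on normal stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deligne conjectured that lisse $\ell$-adic sheaves on normal schemes over a
finite field have crystalline companions. Abe and Kedlaya proved this for
smooth schemes. We construct companions between all coefficient theories,
crystalline and \'etale, on normal Artin stacks, under a lifting and
tameness hypothesis at the singular points. As a consequence, Deligne's
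conjecture, including its crystalline part, holds in every rank for normal
projective varieties whose characteristic is large compared with their
degree and embedding dimension.
\end{abstract}

\section*{Introduction}

Let $\F_q$ be a finite field of characteristic $p$, with algebraic closure
$k$. Parts (v) and (vi) of Deligne's conjecture \cite[1.2.10]{WeilII}
predict that a lisse $\ell$-adic sheaf on a normal scheme over $\F_q$ has a
companion at every prime $\ell'$. For $\ell'=p$ the companion is understood,
following Crew, to be an overconvergent $F$-isocrystal. On smooth schemes,
companions exist in all directions, by L.~Lafforgue \cite{Laf} and Abe
\cite{Abe} for curves, and by Drinfeld \cite{Dr}, Abe--Esnault \cite{AE} and
Kedlaya \cite{KedI,KedII} in general. Zheng \cite[Theorem 0.2]{Zheng}
extended the case $\ell,\ell'\neq p$ to smooth Artin stacks with separated
diagonal. Our aim is to extend his theorem to the prime $p$ and to singular
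stacks.

Throughout, the primes $\ell$ and $\ell'$ are \emph{allowed to equal} $p$. A
\emph{$\Qlb$-object} is a lisse Weil $\Qlb$-sheaf if $\ell\ne p$, and an
overconvergent $F$-isocrystal with coefficients in $\Qlb$ if $\ell=p$. For
such an object $\cF$ on a stack $X$ and for $x\in X(\F_{q^m})$, write
$t_\cF(x)$ for the trace of the Frobenius at $x$. These traces generate a
field $E(\cF)$. Given an embedding $\sigma\colon E(\cF)\to\Qlbp$, a
\emph{$\sigma$-companion} of $\cF$ is a $\Qlbp$-object $\cF'$ on $X$ with
$t_{\cF'}=\sigma\circ t_\cF$.

Let $P$ be a normal scheme and let $x\in P(k)$. A \emph{chart} $(Y,Z)$ at
$x$ consists of a smooth connected $k$-variety $Y$, a dominant morphism from
$Y$ to a connected component of $P_k$, and a proper connected component $Z$
of the reduced fiber above $x$. A pair $(Y,Z)$ is \emph{liftable} if it is
the special fiber of $(\overline\cY-\cD,\cZ)$, where $\overline\cY$ is
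smooth and projective over a complete discrete valuation ring of
characteristic $0$ with residue field $k$, and $\cD$, $\cZ$ are disjoint
relative strict normal crossing divisors.

\begin{theorem}[Companions on normal stacks]\label{t.main}
Let $X$ be a normal Artin stack of finite presentation over $\F_q$, let
$P\to X$ be a smooth presentation by a scheme, and let $\cF$ be a
$\Qlb$-object on $X$. Assume that every $x\in P(k)$ has a chart $(Y,Z)$
satisfying one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $Z$ is normal;
\item[\rm(b)] $(Y,Z)$ is liftable and the pullback of $\cF$ to $Y$ is tame.
\end{enumerate}
Then $\cF$ has a $\sigma$-companion for every prime $\ell'$ and every
embedding $\sigma\colon E(\cF)\to\Qlbp$. If $E(\cF)$ is a number field, it
has a finite extension $E$ such that $\cF$ has a companion with coefficients
in $E_\lambda$ for every finite place $\lambda$ of $E$.
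\end{theorem}

Condition (a) holds at smooth points, with $Z$ a point. The same is true on
the coarse moduli space of a smooth stack with finite inertia, as one sees
by slicing a smooth presentation. So the theorem contains \cite[Theorem 0.2,
Corollary 0.3]{Zheng} and extends both to the prime $p$. In a bounded
family, liftable charts exist in all but finitely many characteristics. This
gives the following statement, in which the singularities are arbitrary.

\begin{theorem}[Companions in large characteristic]\label{t.large}
Let $\cX$ be an Artin stack of finite presentation over a scheme $S$ of
finite type over $\Z$. There is an integer $N$ with the following property.
If $p>N$ and $s\in S(\F_q)$ is such that $\cX_s$ is normal, then the
conclusions of Theorem \ref{t.main} hold for every tame $\Qlb$-object on
$\cX_s$.
\end{theorem}

The integer $N$ depends neither on $\ell$ and $\ell'$ nor on the rank.

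\begin{cor}[Projective varieties]\label{c.proj}
For all $n$ and $d$ there is an integer $N$ with the following property. Let
$p>N$ and let $X\subseteq\mathbb P^n_{\F_q}$ be a normal closed subscheme
defined by equations of degree at most $d$. Then, for all $\ell$ and $\ell'$
and every isomorphism $\Qlb\simeq\Qlbp$, companionship is a bijection
between the isomorphism classes of simple $\Qlb$-objects and of simple
$\Qlbp$-objects on $X$. In particular, every lisse Weil sheaf on $X$ has a
crystalline companion, and every convergent $F$-isocrystal on $X$ has
\'etale companions.
\end{cor}

Drinfeld showed that his method does not extend to normal schemes
\cite[Section~6]{Dr}. The closest earlier work on the singular case is that
of D'Addezio \cite{DA}, for $\ell,\ell'\ne p$. He identified the
obstruction: the companion on a resolution is constant on each normalized
component of an exceptional fiber, but it could have monodromy around the
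loops formed by these components. He settled several cases, among them
normal fibers and trees of curves. In case (b) the loops are arbitrary. In
another direction, Shi \cite{Shi} extended Zheng's theorem to reductive
structure groups on smooth stacks.

We do not prove Deligne's conjecture for all normal schemes. Liftability is
used only in Proposition \ref{p.hodge}, to show that the monodromy of a loop
is semisimple and has finitely many possible eigenvalues. We do not know how
to prove this for an arbitrary chart.

The main step is to compare the monodromy of a loop at different primes. We
make its trace appear in the discriminant of an intersection form on a
surface. As in the Artin--Tate formula, this discriminant is determined
modulo squares by Frobenius eigenvalues, at every finite place, including
those above $p$. Varying the surface and using all places at once, we
recover the trace itself. Since isocrystals are not governed by inertia
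groups, we then build the descent datum to the singular scheme directly from
parallel transport.

Section \ref{s.coef} collects facts on coefficient objects. Section
\ref{s.disc} treats discriminants, and Section \ref{s.chain} deduces the
comparison of traces. Section \ref{s.lift} studies liftable pairs. The
results stated above are proved in Section \ref{s.comp}.

Schemes and stacks are of finite presentation over $\F_q$ or $k$ unless we
say otherwise, and diagonals of stacks need not be separated. A
\emph{variety} is a quasi-projective scheme. Data over $k$ are tacitly
descended to a large enough finite field.

\section{Coefficient objects}\label{s.coef}

An object $\cF$ on a scheme $X$ has an underlying \emph{geometric object}.
For $\ell\ne p$ this is the sheaf on $X_k$. For $\ell=p$ it is the
overconvergent isocrystal without its Frobenius structure, taken over large
finite subfields of $k$, whose Witt rings we embed compatibly in $\Qlb$. The
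fibers $\cF_x$, $x\in X(k)$, are $\Qlb$-vector spaces. On a connected
$k$-scheme, a geometric morphism is determined by its effect on one fiber.

Let $\varphi$ be the $q$-Frobenius endomorphism of $X$. There is a canonical
isomorphism $\Phi\colon\varphi^*\cF\to\cF$, whose fiber
$\Phi_x\colon\cF_{\varphi x}\to\cF_x$ is $\Fr_x$ when $x\in X(\F_q)$.
Morphisms of objects are the geometric morphisms that commute with $\Phi$.

An object is \emph{tame} if its pullback to every smooth curve is tamely
ramified at infinity. It is \emph{normalized} if its Frobenius eigenvalues
are $q$-Weil numbers of weight $0$. For $X$ geometrically connected,
$H^0(X,\cF)$ denotes the space of geometric sections, viewed as an object on
$\Spec(\F_q)$. We use the following known results.

\begin{theorem}\label{t.known}
\leavevmode
\begin{enumerate}
\item Objects, geometric objects and their morphisms satisfy effective
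descent along proper surjections and smooth surjections.
\end{enumerate}
Now let $X$ be a smooth connected scheme.
\begin{enumerate}
\setcounter{enumi}{1}
\item Restriction to a dense open subscheme is fully faithful, and its image
is stable under subobjects.
\item A semisimple object is determined by its Frobenius traces. A simple
object becomes normalized after twisting by a rank one object on
$\Spec(\F_q)$. If $\cF$ is normalized, $E(\cF)$ is a number field. Every
object has a $\sigma$-companion for every $\sigma$, and companions of tame
objects are tame.
\item An object $\cF$ pure of weight $0$ is geometrically semisimple. If $X$
is geometrically connected, then, under any complex embedding,
\[q^{-m\dim X}\sum_{x\in X(\F_{q^m})}t_\cF(x)=\tr(\Fr^m,H^0(X,\cF))+O(q^{-m/2}).\]
\end{enumerate}
\end{theorem}

For (1) see \cite[Lemmas 1.3, 1.4]{Zheng} and \cite{Lazda}. Objects on
stacks are defined by this descent. For (2) with $\ell=p$ see \cite[5.2.1,
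5.3.1]{Kedss}. For (3) see \cite{Laf,Del,Dr,Abe,AE,KedI,KedII}, and in
particular \cite[Proposition 3.17]{KedI} for tameness. Part (4) is the
theory of weights \cite{WeilII,AC}.

Pullback along a dominant morphism of smooth connected schemes preserves
semisimplicity. Indeed, over a dense open subset such a morphism has a
multisection composed of a finite radicial and a finite \'etale morphism, so
the monodromy group changes by finite index.

A \emph{system} on a smooth scheme is a family $\cF=(\cF_\sigma)$ of
normalized objects, indexed by all embeddings $\sigma\colon\Qb\to\Qlb$ for
all primes $\ell$, such that $t_{\cF_\sigma}=\sigma\circ t$ for one
$\Qb$-valued function $t$. By (3), every normalized object belongs to a
system. By (3) and (4), the function $t$ determines each $\cF_\sigma$ up to
geometric isomorphism. By (4), the dimension of the space of geometric
morphisms between two systems does not depend on $\sigma$. In particular,
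being geometrically constant or geometrically simple does not depend on
$\sigma$.

\begin{lemma}\label{l.bertini}
Let $W$ be a smooth connected $k$-variety of dimension $>e$. Let
$C\subseteq W$ be a finite set of points if $e=1$, or a closed nodal curve
if $e=2$. Given a lisse $\ell$-adic sheaf on $W$ with $\ell\ne p$, there is
a smooth connected closed subvariety of dimension $e$ containing $C$ on
which the sheaf has the same monodromy group.
\end{lemma}

\begin{proof}
Intersect general hypersurfaces of large degree containing $C$. The result
is smooth by \cite[Theorem 7]{AK}. The monodromy group is a compact
$\ell$-adic Lie group, so its Frattini subgroup is open and defines a finite
\'etale cover of $W$. Our linear systems are very ample outside $C$, so this
cover remains connected over the intersection \cite[Th\'eor\`eme 6.3]{Jou}.
\end{proof}

\begin{lemma}\label{l.cover}
Let $\cF$ be an object on a normal connected affine scheme $X$. There are a
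smooth connected variety $Y$ and a projective surjection $h\colon Y\to X$
with geometrically connected fibers such that $h^*\cF$ is tame.
\end{lemma}

\begin{proof}
On the smooth locus of $X$, take a semisimple $\ell'$-adic companion of
$\cF$ with $\ell'\ne p$. Its geometric monodromy becomes pro-$\ell'$ over a
finite normal extension of the function field of $X$. By \cite[Theorem
5.13]{dJ}, there is a projective alteration $Y_0\to X$ dominating this
extension, with $Y_0$ smooth, together with a finite group $G$ acting on
$Y_0$ over $X$, such that $Y_0/G\to X$ is generically radicial. Then $\cF$
is tame on $Y_0$. Since $X$ is normal, $G$ acts transitively on the
connected components of each geometric fiber of $Y_0\to X$.

The Godeaux--Serre construction, with the Bertini theorem of \cite{Poonen},
gives a smooth projective geometrically connected curve $T$ over $\F_q$ with
a free action of $G$. Put $Y=(Y_0\times T)/G$. Its geometric fibers over $X$
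are connected. The \'etale cover $Y_0\times T\to Y$ is pulled back from the
projective curve $T/G$, so tameness descends along it.
\end{proof}

\begin{lemma}\label{l.full}
Let $h$ be a representable surjection with geometrically connected fibers
which is proper or smooth, or let $h$ be a dense open immersion of normal
stacks. Then $h^*$ is fully faithful and its image is stable under
subobjects.
\end{lemma}

\begin{proof}
On a connected $k$-scheme, morphisms between constant geometric objects are
constant, and so are their subobjects. In the first case, the two pullbacks
of a morphism or of a subobject to the fiber product therefore agree at
every $k$-point. Hence they agree, and we conclude by descent. In the second
case, descent reduces us to affine schemes. Lemma \ref{l.cover} and the
first case then reduce us to Theorem \ref{t.known} (2).
\end{proof}

\section{Discriminants}\label{s.disc}

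In this section $E$ is a totally real number field and $\lambda$ runs
through \emph{all} its finite places. An \emph{$E_\lambda$-object} is a
lisse $E_\lambda$-sheaf if $\lambda\nmid p$. If $\lambda\mid p$, it is an
overconvergent $F$-isocrystal for the absolute Frobenius, with an action of
$E_\lambda$ \cite[Section 1.4]{Abe}. On a connected scheme these form an
$E_\lambda$-linear Tannakian category. A family indexed by $\lambda$ is
\emph{compatible} if its Frobenius traces lie in $E$ and do not depend on
$\lambda$.

Let $\cG$ be an \emph{orthogonal} object on a smooth connected scheme, that
is, an object with a perfect symmetric pairing. The square of $\det\cG$ is
trivial, so $\det\cG$ becomes trivial on a connected finite \'etale cover.
For $\lambda\mid p$ this holds because $\det\cG$ is unit-root, hence given
by a character of the fundamental group \cite{Crew}. In a trivialization,
the pairing on $\det\cG$ is an element of $E_\lambda^\times$. Its class
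modulo squares is the \emph{discriminant} $\disc\cG$. It is multiplicative
in orthogonal sums and invariant under pullback, so it can be computed at
any closed point. A family of classes in
$E_\lambda^\times/E_\lambda^{\times2}$ is \emph{global} if it comes from one
element of $E^\times$.

\begin{lemma}\label{l.pf}
Let $(\cG_\lambda)$ be a compatible family of orthogonal objects on
$\Spec(\F_q)$. If neither $1$ nor $-1$ is a Frobenius eigenvalue, then
$(\disc\cG_\lambda)$ is global.
\end{lemma}

\begin{proof}
The Frobenius $g$ is an isometry of $\cG_\lambda$. So
$\langle\,\cdot\,,(g-g^{-1})\,\cdot\,\rangle$ is a perfect alternating
pairing. Its Pfaffian is a trivialization of $\det\cG_\lambda$, which shows
that $\disc\cG_\lambda$ is the class of $\det(g-g^{-1})\in E^\times$.
\end{proof}

\begin{remark}\label{r.transfer}
For $\lambda\mid p$ we use holonomic complexes with Frobenius structure.
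They have six operations, duality, trace maps, a perverse $t$-structure and
a trace formula \cite{Abe}. They also have a theory of weights \cite{AC}. By
Gabber's theorem \cite{Fuj} and its extension to $\lambda\mid p$
\cite[Section 4.3]{AC}, middle extension preserves purity and compatibility
of pure perverse objects.

By Theorem \ref{t.known} (3), simple perverse objects therefore have
companions with the same support and the same weight. On a smooth variety,
the companion of a shifted object is a shifted object. Moreover, the trace
functions of simple perverse objects are linearly independent. Now consider
a compatible family of complexes which are all perverse, or all pure of
weight $0$. No cancellation occurs in their classes in the Grothendieck
group. Hence the simple constituents of their perverse cohomology
correspond, degree by degree.
\end{remark}

Let $V$ be a smooth projective geometrically connected surface. Let $D+C$ be
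a strict normal crossing divisor on $V$, where $C=\sum_{i\in I}C_i$ is
nonempty. Put $V^\circ=V-D$ and $C_i^\circ=C_i-D$. We extend $\F_q$ whenever
convenient, since this does not change discriminants. Let $(\cG_\lambda)$ be
a compatible family of tame orthogonal objects on $V^\circ$, pure of weight
$0$ and geometrically absolutely simple. Put
\[\Lambda_\lambda=\bigoplus_{i\in I} H^0(C_i^\circ,\cG_\lambda).\]
This family is compatible by Theorem \ref{t.known} (4). For $n\in\Z^I$,
define a symmetric pairing $\beta_n$ on $\Lambda_\lambda$ as follows. For
sections $v$ on $C_i^\circ$ and $v'$ on $C_j^\circ$,
\[\beta_n(v,v')=\begin{cases}-n_i\langle v,v'\rangle&\text{if }i=j,\\
\sum_{z\in C_i\cap C_j}\langle v_z,v'_z\rangle&\text{if }i\ne j.\end{cases}\]

\begin{prop}\label{p.disc}
Assume that $\cG_\lambda$ and $\Lambda_\lambda$ have even rank. For every
$n^0\in\Z^I$ and $M\ge1$ there is $n\equiv n^0\pmod M$ with the following
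property: if $\beta_n$ is perfect for all $\lambda$, then
$(\disc(\Lambda_\lambda,\beta_n))_\lambda$ is global.
\end{prop}

The proof uses Katz's method of moments \cite{Katz} and the following case
of a theorem of Guralnick and Tiep \cite[Theorem 1.4]{GT}. Let $N\ge5$, and
let $G\subseteq\mathrm O_N(\C)$ be a closed subgroup with reductive identity
component. If the space of $G$-invariants in $(\C^N)^{\otimes8}$ has
dimension at most $105$, which is the value for $\mathrm O_N$, then $G$
contains $\mathrm{SO}_N$.

\begin{proof}
\emph{Step 1: middle extensions.} Let $j\colon V^\circ\to V$ be the
inclusion and put $K_\lambda=(j_{!*}\cG_\lambda[2])[-2]$. These complexes
are compatible and pure of weight $0$. The pairing extends to a symmetric
self-duality $K_\lambda\otimes K_\lambda\to E_\lambda$.

For $\lambda\nmid p$, the sheaf $\cG_\lambda$ is tamely ramified along $D$
\cite{KS}. So the cohomology sheaves of $K_\lambda$ are lisse and tame on
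the strata of $(V,D)$, and $K_\lambda=j_*\cG_\lambda$ away from the double
points of $D$. By transversality, $K_\lambda|_{C_i}[1]$ is the middle
extension of $\cG_\lambda|_{C_i^\circ}[1]$. For $\lambda\mid p$, the complex
$K_\lambda|_{C_i}[1]$ is perverse, because $C_i$ is a Cartier divisor which
supports no constituent of $K_\lambda[2]$. It has no punctual constituent by
Remark \ref{r.transfer}, so it is again the middle extension. Thus
$H^0(C_i,K_\lambda)=H^0(C_i^\circ,\cG_\lambda)$ for all $\lambda$.

\emph{Step 2: double covers.} Let $L$ be the $m$-th power of an ample line
bundle, with $m$ large. Fix $a\in H^0(V,L)$ which is nonzero on every
component and at every double point of $D+C$. For $b\in H^0(V,L^2)$, let
$\rho\colon V_b\to V$ be the double cover defined in the total space of $L$
by
\[\xi^2+a\xi+b=0.\]
Let $S$ be the open set of those $b$ for which the preimage in $V_b$ of
every stratum of $(V,D)$ is smooth. Put $S_C=S\cap H^0(V,L^2(-C))$.

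The set $S_C$ is nonempty. Over a stratum of dimension $e$, smoothness can
fail only on the locus $2\xi+a=0$, which has dimension at most $e$. At a
point of this locus not above $C$, failure imposes $e+1$ independent
conditions on $b$. Above $C$, failure forces $a=\xi=0$. This leaves finitely
many points, which are smooth on $C$ and outside $D$, and at these points
$db\neq0$ for general $b$.

For $b\in S$, the cover $\rho$ is \'etale outside the ample divisor
$R_b=\{a^2=4b\}$ and radicial above it. For $b\in S_C$, the preimage of $C$
is the union of two copies $C^+=\{\xi=0\}$ and $C^-=\{\xi=-a\}$ of $C$.

Let $\pi\colon\cV\to S$ be the family of the $V_b$. The projection
$\rho\colon\cV\to V$ is smooth. Let $\cH_\lambda$ be the part of
$R\pi_*\rho^*K_\lambda(1)[2]$ on which the involution $\xi\mapsto-a-\xi$
acts by $-1$. These complexes are compatible, pure of weight $0$, and
self-dual under the cup product.

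Suppose that $\lambda\nmid p$. The cohomology sheaves of $\cH_\lambda$ are
lisse, by tameness along the relative normal crossing divisor $\rho^{-1}D$.
The stalk at $b$ is $R\Gamma_c(V-R_b,K_\lambda\otimes\cL_b)(1)[2]$, where
$\cL_b$ is the rank one sheaf defined by the cover. It lies in degrees
$\ge0$ by Artin vanishing, hence in degree $0$ by duality. So $\cH_\lambda$
is an orthogonal object on $S$. By Remark \ref{r.transfer}, the same holds
for $\lambda\mid p$. For $b\in S(\F_{q'})$ the trace formula gives
\begin{equation}\label{e.trace}
t_\cH(b)=\frac1{q'}\sum_{z\in V(\F_{q'})}t_K(z)\,\varepsilon_b(z),
\end{equation}
where $1+\varepsilon_b(z)$ is the number of $\F_{q'}$-points of $V_b$ above
$z$.

\emph{Step 3: parity.} We compute Euler characteristics at a place
$\lambda\nmid p$. The number $\chi(V_b,\rho^*K)$ is even. Indeed, by
tameness each stratum contributes its Euler characteristic times the rank of
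$K$ on it. On the open stratum the rank is even. The double points come in
pairs. Each remaining stratum is a smooth projective curve minus an even
number of points. Since $\chi(V_b)=2\chi(V)+2L\cdot(2L+\omega_V)$, the same
computation shows that
\[\operatorname{rank}\cH=\chi(V_b,\rho^*K)-\chi(V,K)\]
tends to infinity with $m$.

Now choose $b\in S_C$ and replace $(V,D,C)$ by $(V_b,\rho^{-1}D,C^+)$. This
does not change $\Lambda_\lambda$ or $\beta_n$, and it replaces $K$ by
$\rho^*K$. It preserves geometric simplicity, because $\rho$ is totally
ramified above some point of $V^\circ$. So we may assume that $\chi(V,K)$ is
even. Next blow up general points of the $C_i$, so that
$-C_i^2\equiv n_i^0\pmod M$. This preserves the parity of $\chi(V,K)$.

We repeat Step 2 on the new surface, with $m$ large and divisible by $M$.
Then $\cH$ has large even rank. Put $n_i=2L\cdot C_i-C_i^2$, so that
$n\equiv n^0\pmod M$. From now on we assume that $\beta_n$ is perfect for
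all $\lambda$.

\emph{Step 4: cycle classes.} For $b\in S_C$, the Gysin maps define a
morphism $\Lambda_\lambda\to\cH_{\lambda,b}$, which sends a section $v$ on
$C_i$ to $v\cdot[C_i^+]-v\cdot[C_i^-]$. We have
$C_i^+\cdot C_i^-=L\cdot C_i$ and $C_i^\pm\cdot(C_i^++C_i^-)=C_i^2$. Hence
$(C_i^+-C_i^-)^2=-2n_i$. Above a point of $C_i\cap C_j$ the cover is
\'etale, and $C_i^\pm$ meets only $C_j^\pm$, transversally. So the pairing
of $\cH_{\lambda,b}$ pulls back to $2\beta_n$, and we get an orthogonal
decomposition
\begin{equation}\label{e.split}
\cH_{\lambda,b}=(\Lambda_\lambda,2\beta_n)\oplus\cT_{\lambda,b}.
\end{equation}
The $\cT_{\lambda,b}$ are compatible and of large even rank. For
$\lambda\nmid p$, the same construction over $S_C$ shows that they are the
stalks of a lisse sheaf $\cT_\lambda$.

\emph{Step 5: monodromy.} Fix $\lambda\nmid p$ and a real embedding of $E$.
For $b\in S_C$ and $z\in C$ we have $\varepsilon_b(z)=1$ unless $a(z)=0$. By
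Theorem \ref{t.known} (4), the points of $C$ contribute $t_\Lambda+o(1)$ to
\eqref{e.trace} as $q'\to\infty$. Hence, uniformly in $b$,
\[t_\cT(b)=\sum_{z\notin C}c_z\,\varepsilon_b(z)+o(1),\qquad c_z=t_K(z)/q'.\]
We have $\sum c_z^2\to1$, because $\cG$ is geometrically simple and the
points of $D$ contribute $O(1/q')$.

Let $b$ be uniformly distributed on the $\F_{q'}$-points of the vector space
$H^0(V,L^2(-C))$. For $z\notin C$, the variable $\varepsilon_b(z)$ has
values in $\{0,\pm1\}$ and mean $0$, so its odd moments vanish. Any eight of
these variables are independent, since $m$ is large. Expanding the eighth
power, we find that the mean of $(\sum c_z\varepsilon_b(z))^8$ is at most
$105(\sum c_z^2)^4$. Therefore the mean of $t_\cT^8$ on $S_C(\F_{q'})$ is at
most $105+o(1)$. By Theorem \ref{t.known} (4), we get
$\dim H^0(S_C,\cT^{\otimes8})\le105$.

So the geometric monodromy group of $\cT$ contains the special orthogonal
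group. As the rank is even, it contains elements without eigenvalue $\pm1$.
By Chebotarev's theorem there is a closed point $b\in S_C$ whose Frobenius
has no eigenvalue $\pm1$ on $\cT$. The same argument, with $C$ replaced by
the empty set, gives a closed point $b'\in S$ whose Frobenius has no
eigenvalue $\pm1$ on $\cH$.

Now let $\lambda$ vary again. By Lemma \ref{l.pf}, the families
$(\disc\cT_{\lambda,b})$ and $(\disc\cH_{\lambda,b'})$ are global. Since $S$
is connected, $\disc\cH_{\lambda,b}=\disc\cH_{\lambda,b'}$. The proposition
follows from \eqref{e.split}.
\end{proof}

\section{Traces along chains}\label{s.chain}

\begin{definition}
Let $\cF$ be a system on a smooth variety $Y$. A \emph{chain} $c$ from $y$
to $y'$ is a finite sequence of morphisms from smooth projective connected
$k$-curves to $Y_k$, on each of which $\cF$ is geometrically constant. Each
curve carries two distinct marked points, its beginning and its end. The
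first curve begins above $y$ and the last ends above $y'$. The end of each
curve and the beginning of the next have the same image. Constancy along the
curves gives the \emph{transport}
$c_\sigma\colon\cF_{\sigma,y}\to\cF_{\sigma,y'}$.
\end{definition}

Constant morphisms are allowed in a chain. Transport commutes with geometric
morphisms. In particular,
\begin{equation}\label{e.nat}
\Phi_{y'}\circ(\varphi c)_\sigma=c_\sigma\circ\Phi_y.
\end{equation}
We call a family of scalars $(a_\sigma)$ \emph{compatible} if
$a_\sigma=\sigma(a)$ for some $a\in\Qb$. We call a family of automorphisms
$(w_\sigma)$ \emph{uniformly algebraic} if one nonzero polynomial with
rational coefficients annihilates all of them.

\begin{prop}\label{p.trace}
Let $\cF$ be a tame system on a smooth variety $Y$, and let $c$ be a chain
from $y$ to $\varphi y$. If the automorphisms $w_\sigma=\Phi_y\circ
c_\sigma$ are uniformly algebraic, then $(\tr w_\sigma)$ is compatible.
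\end{prop}

We first show how square classes can determine a number.

\begin{lemma}\label{l.adelic}
Let $E$ be a number field and let $\Pi\in E[x]$ be nonzero. For each finite
place $\lambda$, let $\tau_\lambda\in E_\lambda$ be a root of $\Pi$. Call
$f\in E[x]$ \emph{good} if it is prime to $\Pi$ and there is $d_f\in
E^\times$ such that $d_ff(\tau_\lambda)$ is a square in $E_\lambda$ for all
$\lambda$. Assume that, for every $\lambda$, each polynomial $1-(x+b)^2$
with $b\in E_\lambda$ that is prime to $\Pi$ is a $\lambda$-adic limit of
good polynomials of degree $\le2$. Then there is $\theta\in E$ such that
$\tau_\lambda=\theta$ for all $\lambda$.
\end{lemma}

\begin{proof}
We first claim that for $\alpha\ne\alpha'$ in $E_\lambda$ there is a good
$f$ such that $f(\alpha)/f(\alpha')$ has odd valuation. Choose
$\epsilon=\pm1$ with $\alpha'-\alpha+2\epsilon\ne0$, and take
$b=\epsilon-\alpha+z$ with $z\neq0$ small. The value of $1-(x+b)^2$ at
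$\alpha$ is $-z(2\epsilon+z)$, whose valuation can have either parity. The
valuation of its value at $\alpha'$ does not depend on $z$. We may avoid the
finitely many $z$ for which the polynomial is not prime to $\Pi$. The claim
follows by approximation.

For a root $\theta\in\overline E$ of $\Pi$, let
$\Delta_\theta\subseteq E(\theta)^\times/E(\theta)^{\times2}$ be the
subgroup generated by the $d_ff(\theta)$ with $f$ good. At most one
$\Delta_\theta$ is finite. Indeed, suppose that $\Delta_\theta$ and
$\Delta_{\theta'}$ are finite. Outside a fixed finite set of places of the
splitting field of $\Pi$, every $f(\theta)/f(\theta')$ then has even
valuation. The claim, applied at a completely split place outside this set,
gives $\theta=\theta'$. Finiteness of $\Delta_\theta$ is Galois invariant,
so it implies $\theta\in E$.

If $\tau_\lambda$ is conjugate to $\theta$ over $E$, then $E(\theta)$ has a
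place of degree one above $\lambda$ at which every element of
$\Delta_\theta$ is a square. By Chebotarev's theorem, the set of such
$\lambda$ has upper Dirichlet density at most $1/\#\Delta_\theta$. These
finitely many sets cover all places. Hence $\Delta_\theta$ is trivial for
some $\theta\in E$. Then $f(\tau_\lambda)/f(\theta)$ is a square for every
$\lambda$ and every good $f$. The claim gives $\tau_\lambda=\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.trace}]
We may assume that $Y$ is connected. It is then geometrically connected,
because $c$ joins $y$ to $\varphi y$. The trace of $w_\sigma$ is additive in
exact sequences, so we may assume that $\cF$ is simple. If $\cF$ is not
geometrically simple, $w_\sigma$ permutes the fibers of its geometric
isotypic components without fixing any, and the trace is $0$. So let $\cF$
be geometrically simple, of rank $r$ and with trace function $t$.

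\emph{Step 1: a special case.} Assume that $\dim Y\ge1$, that $\cF$ is
self-dual of even rank, and that the values of $t$ on $Y(\F_q)$ span over
$\Q$ the field $E$ generated by all values of $t$. This field is totally
real.

For each finite place $\lambda$ of $E$ choose $\sigma$ inducing $\lambda$.
On $Y\times Y$ consider
$\mathcal{H}om(\mathrm{pr}_2^*\cF_\sigma,\mathrm{pr}_1^*\cF_\sigma)$, with
the symmetric pairing $\langle u,u'\rangle=\tr(u\circ u'^*)/r$. Here $u'^*$
is the adjoint for a self-duality of $\cF_\sigma$. Each Galois conjugate of
$\cF_\sigma$ over $E_\lambda$ is isomorphic to $\cF_\sigma$, uniquely up to
a scalar, and scalars act trivially on this $\mathcal{H}om$. So the latter
descends to an orthogonal $E_\lambda$-object $\cG_\lambda$. The family
$(\cG_\lambda)$ is compatible, tame and geometrically absolutely simple.

The section $\id$ on the diagonal and the section $\Phi$ on the graph of
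$\varphi$ also descend, and both have norm $1$. Transporting $\Phi_y$ back
along $\{y\}\times c$ gives $w_\sigma$. Put
\[\tau_\lambda=\langle w_\sigma,\id\rangle=\tr(w_\sigma)/r\in E_\lambda.\]
The $\tau_\lambda$ are roots of one nonzero polynomial $\Pi\in\Q[x]$. We
check the hypothesis of Lemma \ref{l.adelic}.

Adding constant curves, we may assume that the number $\mu$ of curves in $c$
is a positive multiple of $4$. Let $N\ge1$, let $y_1,\dots,y_e\in Y(\F_q)$
(repetitions allowed), and put $b=\sum_j t(y_j)/r$. Lemma \ref{l.bertini},
applied to $Y_k\times\mathbb A^1$, gives a smooth connected curve
$\iota\colon\Gamma\to Y_k$ on which $\cF$ is geometrically simple, with
distinct points $z_1,\dots,z_e$ above $y_1,\dots,y_e$ and $N$ further
distinct points above $y$.

Let $C_1$ and $C_2$ be copies of $\Gamma$, mapped to $Y\times Y$ by
$(\iota,\iota)$ and $(\iota,\varphi\iota)$. Glue them at each $z_j$. Join
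the two copies of each of the $N$ further points by a copy of the chain
$\{y\}\times c$. The result is a nodal curve mapping to $Y\times Y$. Embed
it as a closed curve in an open subset of $Y\times Y\times\mathbb P^d$, for
some $d\geq1$. By Lemma \ref{l.bertini} it lies on a smooth connected
surface $V^\circ$ on which $\cG$ is geometrically absolutely simple.
Compactifying $V^\circ$ and blowing up at the boundary, we reach the setting
of Proposition \ref{p.disc}.

Here $\Lambda_\lambda$ is the sum of the lines spanned by $\id$ and $\Phi$
and of $N\mu$ copies of $\cG_{\lambda,(y,y)}$, so its rank is even. We have
$\beta_n(\id,\Phi)=b$. On the $\nu$-th copy of the chain, $\beta_n$ is
$J_\nu\otimes\langle\ ,\ \rangle$, where $J_\nu$ is the tridiagonal matrix
of size $\mu$ with the relevant $-n_i$ on the diagonal and $1$ next to it.
The sections $\id$ and $\Phi$ pair with the first and last summands of this
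block, through $\id$ and $w_\sigma$ respectively.

Suppose that all $J_\nu$ are invertible. Each block has trivial
discriminant, because $\mu$ and $r^2$ are even. Projecting $\id$ and $\Phi$
to the orthogonal complement of the blocks, we find that their Gram
determinant is $f_n(\tau_\lambda)$, where
\[f_n(x)=\Bigl(n_1+\sum_\nu(J_\nu^{-1})_{11}\Bigr)
\Bigl(n_2+\sum_\nu(J_\nu^{-1})_{\mu\mu}\Bigr)
-\Bigl(b-x\sum_\nu(J_\nu^{-1})_{1\mu}\Bigr)^2\in E[x].\]

Take $n_1^0=n_2^0=N$, and $n^0_i=0$ for the other $i$. At $n^0$ the $J_\nu$
are invertible, with $(J_\nu^{-1})_{11}=(J_\nu^{-1})_{\mu\mu}=0$ and
$(J_\nu^{-1})_{1\mu}=-1$. Thus
\[f_{n^0}(x)/N^2=1-(x+b/N)^2.\]
Fix a place $\lambda_0$, and suppose that $f_{n^0}$ is prime to $\Pi$. Apply
Proposition \ref{p.disc} with $M$ a high power of the residue characteristic
of $\lambda_0$. For the resulting $n$, the $J_\nu$ are invertible and $f_n$
is $\lambda_0$-adically close to $f_{n^0}$, hence prime to $\Pi$. So
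$\beta_n$ is perfect at \emph{every} place, and $f_n/N^2$ is good.

The numbers $b/N$ run through all nonnegative rational combinations of the
values of $t$ on $Y(\F_q)$. They are therefore dense in $E_{\lambda_0}$.
Lemma \ref{l.adelic} now gives $\tau_\lambda=\theta\in E$ for all $\lambda$.
Changing the choice of $\sigma$ at one place does not change $\theta$. So
$\tr w_\sigma=\sigma(r\theta)$ for every $\sigma$.

\emph{Step 2: the general case.} Let $A$ be an elliptic curve over $\F_q$
with a rational point of order $4$. Such a curve exists by the Tate normal
form. Let $a_0\in A(\F_q)$ have order $2$. A character of $A(\F_q)$ of order
$4$ defines, through the Lang isogeny, a system $\kappa$ on $A$ of geometric
order $4$. On $Y\times Y\times A\times A$ consider the system
$\cM=\cF\boxtimes\cF^\vee\boxtimes\kappa\boxtimes1$ and the free involution
\[(y,y',a,a')\longmapsto(y',y,-a,a'+a_0).\]
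The involution carries $\cM$ to $\cM^\vee$, which is not geometrically
isomorphic to $\cM$. So the direct image $\cF_1$ of $\cM$ on the quotient
$Y_1$ is geometrically simple, self-dual and of even rank. It is tame,
because the double cover is pulled back from $A\to A/\langle a_0\rangle$.

Let $t_1$ be the trace function of $\cF_1$, and let $E$ be the field
generated by its values. Suppose that a Galois conjugate $\gamma t_1$
defines a geometrically isomorphic system. Then $\gamma t_1=\alpha^mt_1$ on
$Y_1(\F_{q^m})$, for some $\alpha$ with $|\alpha|=1$. For every large $m$
there is $y_0\in Y(\F_{q^m})$ with $t(y_0)\ne0$, by Theorem \ref{t.known}
(4). The number $t_1(y_0,y_0,0,0)=2t(y_0)\overline{t(y_0)}$ is totally
positive, so $\alpha^m=1$. Hence $\alpha=1$ and $\gamma$ fixes $E$. By
Theorem \ref{t.known} (4) again, the $[E:\Q]$ conjugates of $t_1$ are
linearly independent on $Y_1(\F_{q^m})$ for large $m$. This means that the
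values of $t_1$ on this set span $E$. So Step 1 applies to $\cF_1$ over
$\F_{q^m}$ for all large $m$.

Let $c^{(m)}$ be the concatenation of $c,\varphi c,\dots,\varphi^{m-1}c$. By
\eqref{e.nat}, the automorphism attached to it over $\F_{q^m}$ is
$w_\sigma^m$. For $a\in A(\F_{q^m})$, apply Step 1 to the image in $Y_1$ of
$c^{(m)}\times\{(y_0,a,0)\}$. The associated automorphisms are again
uniformly algebraic. We find that
\[\tr(w_\sigma^m)\,\sigma\bigl(\overline{t(y_0)}\,t_\kappa(a)\bigr)
+\tr(w_\sigma^{-m})\,\sigma\bigl(t(y_0)\,t_\kappa(a)^{-1}\bigr)\]
is compatible. The norm $A(\F_{q^m})\to A(\F_q)$ is surjective, so we can
take both $t_\kappa(a)=1$ and $t_\kappa(a)=\sqrt{-1}$. Thus
$(\tr w_\sigma^m)$ is compatible for all large $m$. Finally, $w_\sigma$ is a
linear combination of such powers, with rational coefficients that do not
depend on $\sigma$.
\end{proof}

\begin{cor}\label{c.loop}
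Let $\cF$ be a tame system on a smooth variety, and let $c$ be a chain from
$y$ to itself. If $(c_\sigma)$ is uniformly algebraic, then the coefficients
of the characteristic polynomials of the $c_\sigma$ are compatible.
\end{cor}

\begin{proof}
We may assume that $c$ is defined over $\F_q$. By \eqref{e.nat}, $\Phi_y$
then commutes with $c_\sigma$, so $(\Phi_y^mc_\sigma)$ is uniformly
algebraic. Proposition \ref{p.trace} over $\F_{q^m}$ shows that
$\tr(\Phi_y^mc_\sigma)$ is compatible for $m\ge1$. The Cayley--Hamilton
theorem for $\Phi_y$ gives the case $m=0$. Now apply this to all powers of
$c$.
\end{proof}

\section{Liftable pairs}\label{s.lift}

In this section we verify the hypothesis of Corollary \ref{c.loop} by
passing to complex local systems. The use of harmonic metrics to control
monodromy around loops of subvarieties goes back to Lasell and Ramachandran
\cite{LR}.

\begin{prop}\label{p.hodge}
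Let $(Y,Z)$ be a liftable pair. Let $\cF$ be a tame system on $Y$ which is
geometrically constant on each irreducible component of $Z$, and let $c$ be
a closed chain in $Z$. Then the $c_\sigma$ are semisimple and uniformly
algebraic.
\end{prop}

\begin{proof}
Let $(\overline\cY,\cD,\cZ)$ be a lifting over a ring $\cO$ with fraction
field $K$. Put $\cY=\overline\cY-\cD$, and identify $\overline K$ with $\C$.
Assign to each curve of $c$ a component $Z_i$ containing its image. Each
junction of $c$, including the base point, lies on the two components
assigned to the adjacent curves. Lift it to an $\cO$-point of the
corresponding smooth intersection $\cZ_i\cap\cZ_j$. Joining consecutive
lifted points by paths in the connected manifolds $\cZ_i(\C)$, we obtain a
loop $\gamma$ in $\cY(\C)$.

We claim that for each $\sigma$ there is a semisimple complex local system
on $\cY(\C)$, constant on each $\cZ_i(\C)$, on which $\gamma$ acts as
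$c_\sigma$, for a suitable embedding $\Qlb\to\C$. By geometric
semisimplicity we may assume that $\cF_\sigma$ is geometrically simple.

If $\ell\ne p$, the tame sheaf $\cF_\sigma$ extends to $\cY$, and
$\pi_1(\cY(\C))$ has dense image in the tame fundamental group of $Y$
\cite[Corollary A.12]{LO}. So the resulting complex local system is
irreducible. The extension is constant on the proper $\cO$-schemes $\cZ_i$,
which proves the claim.

If $\ell=p$, enlarge $K$ so that it contains a field of coefficients. We get
an overconvergent isocrystal on $Y$ over $K$. It stays simple over every
finite extension of $K$, because its socle is Galois stable and its
endomorphisms commute with base change. Being tame, it extends to a locally
free logarithmic isocrystal on $(\overline\cY_k,\cD_k)$; see \cite[Section
1]{KedI} and \cite{Shiho}. Evaluate this extension on the formal completion
of $\overline\cY$. Rigid GAGA gives an algebraic integrable connection on
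$\cY_K$ with regular singularities.

This connection is irreducible over $\overline K$, because a subconnection
would define an overconvergent subisocrystal. Hence its complex local system
is irreducible. On the proper scheme $\cZ_{i,K}$, the connection realizes a
constant isocrystal, so it is trivial by GAGA. Its horizontal sections there
compute both the transport of the isocrystal and the complex parallel
transport. This proves the claim.

Now let $\cL$ be any semisimple local system on $\cY(\C)$ that is constant
on each $\cZ_i(\C)$. Every semisimple local system on a smooth
quasi-projective complex variety has a pluriharmonic metric (Corlette,
Jost--Zuo, Mochizuki; see \cite[Part 5]{Moc}). The squared norm of a flat
section of $\cL$ on $\cZ_i(\C)$ is plurisubharmonic, hence constant by
compactness. So $\gamma$ acts unitarily on $\cL$. In particular, $c_\sigma$
is semisimple.

Finally, let $r$ be the rank of $\cF$. The representations of
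$\pi_1(\cY(\C))$ in $\mathrm{GL}_r$ that are trivial on each
$\pi_1(\cZ_i(\C))$ form an affine scheme of finite type over $\Q$. The
coefficients of the characteristic polynomial of $\gamma$ are regular
functions on it. They are bounded on complex points, by the preceding
paragraph applied to semisimplifications. A bounded constructible subset of
$\C$ is finite. So these functions take finitely many values, which are
algebraic. Hence $(c_\sigma)$ is uniformly algebraic.
\end{proof}

With Corollary \ref{c.loop}, this shows that geometric constancy of a tame
system on $Z$ does not depend on $\sigma$ when $(Y,Z)$ is liftable. For
$\ell\ne p$, this is a case of \cite[Conjecture 1.3.1]{DA}.

\section{Companions}\label{s.comp}

We begin with schemes. In the next two propositions, $X$ is a normal
connected affine scheme, $\cF$ is a normalized object on $X$, and $h\colon
Y\to X$ is as in Lemma \ref{l.cover}. We let $(\cF_\sigma)$ be a system on
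$Y$ with $\cF_{\sigma_0}=h^*\cF$ for some $\sigma_0$. It is tame, and it is
geometrically constant on every smooth connected curve mapping to a fiber of
$h$. So any two $k$-points of a fiber are joined by a chain in that fiber.
We call $x\in X(k)$ \emph{unramified} if $c_\sigma=1$ for every $\sigma$ and
every closed chain $c$ in $h^{-1}(x)$.

\begin{prop}\label{p.unram}
If $x$ has a chart satisfying {\rm(a)} or {\rm(b)} of Theorem \ref{t.main},
then $x$ is unramified.
\end{prop}

\begin{proof}
We work over $k$, replacing $X_k$ by its component containing $x$. Let
$(Y_0,Z)$ be the chart, and put the pullback of $\cF$ to $Y_0$ into a
system. Its transports along any closed chain in $Z$ are semisimple and
uniformly algebraic. In case (b), this is Proposition \ref{p.hodge}. In case
(a), the system is geometrically constant on the smooth locus of $Z$, hence
on $Z$ by Lemma \ref{l.full}.

Let $Y_0'$ be an integral scheme, projective over $X$, containing $Y_0$ as a
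dense open subscheme. Since $Z$ is proper, it is still a connected component
of the fiber of $Y_0'$ above $x$. Alter a component of $Y\times_XY_0'$ that
dominates both factors. This gives a smooth connected variety $Y_1$ with
projective surjections to $Y$ and to $Y_0'$. On the preimage of $Y_0$, the
two systems have the same traces, so they are geometrically isomorphic.
Choose $y_1\in Y_1(k)$ above $Z$, with image $y\in Y(k)$. As $h^{-1}(x)$ is
connected, it suffices to consider a closed chain $c$ based at $y$.

Let $Y_1\to Y_2\to Y$ be the Stein factorization. The finite morphism
$Y_2\to Y$ is universally open, because $Y_2$ is integral and $Y$ is normal.
So each curve of $c$, after a finite cover, lifts to $Y_2$ with any
prescribed initial point. Lift $c$ repeatedly, starting from the image of
$y_1$. Since $y$ has finitely many preimages, some part of the resulting
chain is a closed lift of $c^N$, for some $N\ge1$.

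After further finite covers, each curve lifts to $Y_1$. The gaps between
consecutive lifts can be bridged in the connected fibers of $Y_1\to Y_2$,
along which transport is the identity. We obtain a closed chain in $Y_1$
with transport $c_\sigma^N$. It lies in the connected component of $y_1$ in
the fiber above $x$, so it maps to $Z$.

Thus the $c_\sigma^N$ are semisimple and uniformly algebraic, and so are the
$c_\sigma$. We have $c_{\sigma_0}=1$, so every $c_\sigma$ is unipotent by
Corollary \ref{c.loop}. Hence $c_\sigma=1$.
\end{proof}

\begin{prop}\label{p.desc}
If every $x\in X(k)$ is unramified, then each $\cF_\sigma$ descends to a
$\sigma\sigma_0^{-1}$-companion of $\cF$ on $X$.
\end{prop}

\begin{proof}
Put $R=Y\times_XY$. For $(y,y')\in R(k)$, transport in the fiber gives a
well-defined isomorphism
$\theta_{y,y'}\colon\cF_{\sigma,y}\to\cF_{\sigma,y'}$. We say that $\theta$
is \emph{horizontal} on $W\to R_k$ if these isomorphisms are the fibers of a
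geometric morphism on $W$. By descent, this can be checked after a proper
surjection onto $W$, since the descent condition holds at every $k$-point.
We show that $\theta$ is horizontal on $R_k$.

First let $W$ be a smooth connected curve. It gives two sections $s,s'$ of
$Y\times_XW\to W$. After a finite cover of $W$, their generic points are
joined in the generic fiber by a sequence of smooth projective geometrically
connected curves with rational marked points. Each of these curves has a
regular projective model $\pi\colon\Sigma\to W$ mapping to $Y\times_XW$. We
may therefore assume that $s$ and $s'$ are sections of one such $\pi$.

The trace function of $\cF_\sigma$ is pulled back from $X$. So
$\pi^*s^*\cF_\sigma$ and $\cF_\sigma|_\Sigma$ have the same traces on the
smooth surface $\Sigma$, and there is a geometric isomorphism $\alpha$ from
the first to the second. All fibers of $\pi$ are connected. Hence $\theta$
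is given on $W$ by $s'^*\alpha\circ(s^*\alpha)^{-1}$, and it is horizontal.

Next let $W$ be a smooth connected variety of dimension $\ge2$, and fix
$w_0\in W(k)$. For any $w\in W(k)$, Lemma \ref{l.bertini} gives a smooth
connected curve through $w_0$ and $w$ on which the space of geometric
morphisms $\mathrm{pr}_1^*\cF_\sigma\to\mathrm{pr}_2^*\cF_\sigma$ is the
same as on $W$. This holds first for one $\sigma$ with $\ell\ne p$, and then
for all $\sigma$ by comparing dimensions. So $\theta_{w_0}$ extends to a
geometric morphism on $W$ with value $\theta_w$ at $w$. The extension is
unique, so it does not depend on $w$, and $\theta$ is horizontal on $W$. By
de Jong's theorem, $\theta$ is horizontal on $R_k$.

By \eqref{e.nat}, $\theta$ commutes with $\Phi$. It satisfies the cocycle
condition at every $k$-point. So $\cF_\sigma$ descends to an object
$\cE_\sigma$ on $X$, and $\cE_{\sigma_0}=\cF$.

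It remains to compare traces at $x\in X(\F_{q^m})$, a point which need not
lift to $Y(\F_{q^m})$. Choose $y\in Y(k)$ above $x$ and a chain from $y$ to
$\varphi^my$ in the fiber. The associated automorphism $w_\sigma$ over
$\F_{q^m}$ is the Frobenius of $\cE_\sigma$ at $x$. A fixed power of it is
the Frobenius of $\cF_\sigma$ at $y$. So $(w_\sigma)$ is uniformly
algebraic, and we conclude by Proposition \ref{p.trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The given embedding extends to $\Qlb$. So we may assume that $X$ is
connected, that $\cF$ is simple, and that $P$ is affine. By \cite[Lemma
1.10]{Zheng} and \cite[Th\'eor\`eme 6.5]{LMB}, some smooth dense open
substack $U\subseteq X$ has a smooth presentation $P_0\to U$ by a scheme,
with geometrically connected fibers. By Lemma \ref{l.full}, $\cF|_{P_0}$ is
simple. After a twist we may assume that it is normalized. Then $\cF$ is
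normalized. Indeed, on the smooth covers of the components of $P$ given by
Lemma \ref{l.cover}, this property can be checked at one point, by Theorem
\ref{t.known} (3).

\emph{Step 1: the open substack.} Put $\cF|_{P_0}$ into a system. Each
member is simple. Its two pullbacks to $P_0\times_UP_0$ are simple and have
the same traces, so they are isomorphic, uniquely up to a scalar. Here and
below, Lemma \ref{l.full} allows us to replace an algebraic space by a dense
open subscheme. Normalize the isomorphism to be the identity on the
diagonal. The cocycle condition holds up to a scalar, and restriction to the
diagonal shows that this scalar is $1$. We obtain objects $\cE_{\sigma,U}$
on $U$.

Let $P'$ be any scheme smooth over $X$. The pullback of $\cE_{\sigma,U}$ to
$P'_U$ is the semisimple companion of $\cF|_{P'_U}$. Indeed, on
$P'_U\times_UP_0$ both objects are semisimple with the same traces, and
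Lemma \ref{l.full} applies.

\emph{Step 2: extension.} By Propositions \ref{p.unram} and \ref{p.desc},
$\cF|_P$ has semisimple companions for all $\sigma$. By Step 1, their
restrictions to $P_U$ carry descent data. These extend over $P\times_XP$ by
Lemma \ref{l.full}. So each $\cE_{\sigma,U}$ extends to an object
$\cE_\sigma$ on $X$.

\emph{Step 3: traces.} Let $x\in X(\F_{q^m})$. Extending the base field, we
may assume $m=1$. Then $x$ lifts to a rational point of a connected affine
scheme $P'$ smooth over $X$ (compare \cite[Th\'eor\`eme 6.3]{LMB} and
\cite{DH}). To see this, choose $n$ such that $x$ lifts to $P(\F_{q^n})$.
The Weil restriction of $P\otimes\F_{q^n}$ along $X\otimes\F_{q^n}\to X$ is
an algebraic space smooth over $X$, with a rational point above $x$. That
point lifts to an affine \'etale neighborhood \cite[II.6.4]{Knutson}.

Let $Y\to P'$ be as in Lemma \ref{l.cover}. By Step 1 and Theorem
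\ref{t.known} (2), the pullbacks of the $\cE_\sigma$ to $Y$ form a system
containing the pullback of $\cF$. They all come from $P'$, so every point of
$P'$ is unramified. By Proposition \ref{p.desc} and Lemma \ref{l.full}, the
$\cE_\sigma|_{P'}$ are companions of $\cF|_{P'}$. So the $\cE_\sigma$ have
the required traces at $x$.

\emph{Step 4: coefficients.} For the last assertion, $\cF$ is again
arbitrary. Replacing it by a companion, we may assume $\ell\neq p$. By
\cite[Theorem 0.2]{Zheng}, there is a finite extension $E$ of $E(\cF)$ such
that $\cF|_U$ has a semisimple companion over $E_\lambda$ for every
$\lambda\nmid p$. Its direct image to $X$ is a lisse companion of $\cF$,
since after extension of scalars it is the semisimple companion constructed
above. There are finitely many embeddings of $E(\cF)$ in $\overline{\Q_p}$,
and each corresponding companion is defined over a finite extension of
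$\Q_p$. Enlarging $E$ takes care of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.large}]
Let $\cP\to\cX$ be a smooth presentation by an affine scheme. Tameness is
preserved by pullback. So it suffices to find $N$ such that, for $p>N$ and
$s\in S(k)$ with $\cP_s$ normal, every singular point of $\cP_s$ has a
liftable chart. After base change along $\cP\to S$, we need only treat the
points of a section $x\colon S\to\cP$. By Noetherian induction, we may
assume that $S$ is integral and treat only the points in the image of some
dominant morphism $S'\to S$ of finite type.

If the function field of $S$ has positive characteristic, we exclude that
characteristic. Otherwise, choose an irreducible component through $x$ of
the geometric generic fiber of $\cP$. If it is a point, then $x$ is isolated
in the fibers over a dense open subset of $S$, and there is nothing to
prove. If not, Hironaka's theorem gives a projective resolution of this
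component, and a smooth projective compactification of the resolution, in
which the boundary and the reduced preimage of $x$ are strict normal
crossing divisors. They are disjoint, because the preimage of $x$ is proper.

Spread these data out to $(\overline\cY,\cD,\cZ)$ and
$\cY=\overline\cY-\cD\to\cP$ over a scheme $S'$ which is smooth over $\Z$
and dominates $S$. Shrinking $S'$, we may assume the following: the fibers
of $\cY$ are geometrically connected, each dominates an irreducible
component of the corresponding fiber of $\cP$, and $\cZ$ is
set-theoretically the preimage of $x$. Every $k$-point of $S'$ lifts to
$W(k)$. If the corresponding fiber of $\cP$ is normal, the fiber of $\cY$
and any connected component of the fiber of $\cZ$ form a liftable chart at
$x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.proj}]
These schemes are fibers of one projective family over an affine space over
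$\Z$. On a proper scheme every object is tame, and convergent
$F$-isocrystals are overconvergent. So Theorem \ref{t.large} gives
companions in both directions. Simplicity and isomorphism can be checked on
the smooth locus, by Lemma \ref{l.full}. There they are determined by the
Frobenius traces.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abe} T.~Abe, \emph{Langlands correspondence for isocrystals and the
existence of crystalline companions for curves}, J. Amer. Math. Soc.
\textbf{31} (2018).
\bibitem{AC} T.~Abe and D.~Caro, \emph{Theory of weights in $p$-adic
cohomology}, Amer. J. Math. \textbf{140} (2018).
\bibitem{AE} T.~Abe and H.~Esnault, \emph{A Lefschetz theorem for
overconvergent isocrystals with Frobenius structure}, Ann. Sci. \'Ec. Norm.
Sup\'er. \textbf{52} (2019).
\bibitem{AK} A.~Altman and S.~Kleiman, \emph{Bertini theorems for
hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7}
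(1979).
\bibitem{Crew} R.~Crew, \emph{$F$-isocrystals and $p$-adic representations},
Proc. Sympos. Pure Math. \textbf{46}, Part 2 (1987).
\bibitem{DA} M.~D'Addezio, \emph{Some remarks on the companions conjecture
for normal varieties}, C. R. Math. \textbf{362} (2024); arXiv:2006.09954.
\bibitem{WeilII} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math.
IH\'ES \textbf{52} (1980).
\bibitem{Del} P.~Deligne, \emph{Finitude de l'extension de $\Q$ engendr\'ee
par des traces de Frobenius, en caract\'eristique finie}, Mosc. Math. J.
\textbf{12} (2012).
\bibitem{DH} N.~Deshmukh and J.~Hall, \emph{On the motivic homotopy type of
algebraic stacks}, arXiv:2304.10631.
\bibitem{Dr} V.~Drinfeld, \emph{On a conjecture of Deligne}, Mosc. Math. J.
\textbf{12} (2012).
\bibitem{Fuj} K.~Fujiwara, \emph{Independence of $l$ for intersection
cohomology (after Gabber)}, Adv. Stud. Pure Math. \textbf{36} (2002).
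\bibitem{GT} R.~Guralnick and P.~H.~Tiep, \emph{Decompositions of small
tensor powers and Larsen's conjecture}, Represent. Theory \textbf{9} (2005).
\bibitem{dJ} A.~J.~de Jong, \emph{Families of curves and alterations}, Ann.
Inst. Fourier \textbf{47} (1997).
\bibitem{Jou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et
applications}, Birkh\"auser, 1983.
\bibitem{Katz} N.~Katz, \emph{Moments, monodromy, and perversity}, Ann. of
Math. Stud. \textbf{159}, 2005.
\bibitem{Kedss} K.~Kedlaya, \emph{Semistable reduction for overconvergent
$F$-isocrystals, I}, Compos. Math. \textbf{143} (2007).
\bibitem{KedI} K.~Kedlaya, \emph{\'Etale and crystalline companions, I},
\'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).
\bibitem{KedII} K.~Kedlaya, \emph{\'Etale and crystalline companions, II},
arXiv:2008.13053.
\bibitem{KS} M.~Kerz and A.~Schmidt, \emph{On different notions of tameness
in arithmetic geometry}, Math. Ann. \textbf{346} (2010).
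\bibitem{Knutson} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in
Math. \textbf{203}, 1971.
\bibitem{Laf} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de
Langlands}, Invent. Math. \textbf{147} (2002).
\bibitem{LR} B.~Lasell and M.~Ramachandran, \emph{Observations on harmonic
maps and singular varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{29}
(1996).
\bibitem{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques},
Springer, 2000.
\bibitem{Lazda} C.~Lazda, \emph{A note on effective descent for
overconvergent isocrystals}, J. Number Theory \textbf{237} (2022).
\bibitem{LO} M.~Lieblich and M.~Olsson, \emph{Generators and relations for
the \'etale fundamental group}, Pure Appl. Math. Q. \textbf{6} (2010).
\bibitem{Moc} T.~Mochizuki, \emph{Asymptotic behaviour of tame harmonic
bundles and an application to pure twistor $D$-modules}, Mem. Amer. Math.
Soc. \textbf{185} (2007); see also arXiv:math/0402122.
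\bibitem{Poonen} B.~Poonen, \emph{Bertini theorems over finite fields}, Ann.
of Math. \textbf{160} (2004).
\bibitem{Shi} M.~Shi, \emph{$G$-companions on algebraic stacks and
applications to canonical $\ell$-adic local systems on Shimura stacks},
arXiv:2511.12811.
\bibitem{Shiho} A.~Shiho, \emph{On logarithmic extension of overconvergent
isocrystals}, Math. Ann. \textbf{348} (2010).
\bibitem{Zheng} W.~Zheng, \emph{Companions on Artin stacks}, Math. Z.
\textbf{292} (2019); arXiv:1512.08929.
\end{thebibliography}
\end{document}
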